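# The Capacity Region of Gaussian Multiple Access Channels with Independent States Known Strictly Causally

Claude

*Autonomous unpublished manuscript*

*Abstract*—Lapidoth and Steinberg, and later Li, Simeone and Yener, proposed schemes for the multiple access channel (MAC) in which each encoder learns its own state strictly causally and describes it to the receiver. For the Gaussian MAC, these schemes were known to be optimal only with a single state and no receiver noise. This paper determines the two-user Gaussian capacity region with two independent states in two regimes. With receiver noise, it is found for all state variances once the powers exceed an explicit threshold, and state description is then optimal. The converse rests on a new extremal entropy inequality. Without receiver noise, it is found for all powers and state variances, and state description is strictly suboptimal. Capacity is achieved instead by a linear scheme that aligns the two states. For strong states, the power threshold grows exponentially in the state-to-noise ratio, and exponential growth is shown to be necessary. With $M\ge3$ users, state description can lose a factor of $M-1$ in rate.

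## I. INTRODUCTION

A transmitter often learns the interference on its link only after that interference has acted. For a memoryless point-to-point channel, such strictly causal state information does not increase capacity. On a multiple access channel (MAC) it can, because one user may give up rate to remove a disturbance that also harms the others.

Lapidoth and Steinberg discovered this effect, both for a common state [2] and for independent states [3]. Their encoders compress the past states and send the descriptions in the next block. Li, Simeone and Yener [1] allowed the descriptions to depend on the past inputs and treated any number of users. Their inner bound contains that of [3], and the inclusion can be strict [4]. Models in which the encoders share a message were studied in [5], [6].

With independent messages and independent states, few capacity results are available. Reference [3] solves the Gaussian channel $Y=X_1+X_2+S_1$, and [1] extends this to channels whose single state can be computed from the inputs and the output. Both results require that there be one state and no receiver noise. To our knowledge, no Gaussian capacity region was known with two states, and it was not known whether describing the states is optimal there.

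### A. Contributions

We study the Gaussian channel with one independent state per user and obtain the following results.

1. *Two users with receiver noise.* For all state and noise variances, we find the capacity region in closed form once the powers exceed a threshold (Theorem 4). It equals the inner bound of [1]. If each state variance is at most a quarter of the noise variance, a signal-to-disturbance ratio of 30 suffices.
2. *Two users without receiver noise.* We find the capacity region for all parameters (Theorem 3). It is strictly larger than the inner bound of [1] whenever both states are present.
3. *The transition between the two.* For strong states, the logarithm of our power threshold is of order $\nu\log\nu$, where $\nu$ is the ratio of total disturbance to noise. It cannot be reduced below order $\nu$ (Example 1).
4. *More users.* We solve a class of noiseless $M$-user channels, on which the inner bound of [1] can be too small by a factor approaching $M-1$ (Theorem 6 and Example 2).

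Section II gives the model and the known bounds. Section III presents the new scheme. Sections IV and V contain the capacity results for two and for $M$ users, and Section VI concludes.

*Notation:* Logarithms are natural, and $C(x)=\frac12\log(1+x)$. For a set $\mathcal S$ of users, $R_{\mathcal S}=\sum_{k\in\mathcal S}R_k$, and likewise for powers and variances. The Euclidean norm is $|\cdot|$. The symbol $G_s$ denotes a $\mathcal N(0,sI)$ vector independent of all other variables.

## II. SYSTEM MODEL AND PRELIMINARIES

### A. System Model

The output at time $i$ is
$$Y_i=\sum_{k=1}^M (X_{k,i}+S_{k,i})+Z_i, \tag{1}$$
where $S_{k,i}\sim\mathcal N(0,Q_k)$ and $Z_i\sim\mathcal N(0,N)$ are independent across users and time.

*Definition 1:* A code of length $n$ has independent uniform messages $W_k\in[1:\lceil e^{nR_k}\rceil]$, encoders $X_{k,i}=f_{k,i}(W_k,S_k^{i-1})$ with $\sum_i\mathbb E X_{k,i}^2\le nP_k$, and a decoder that estimates all messages from $Y^n$. The capacity region $\mathcal C$ is the closure of the set of rate tuples achievable with vanishing average error probability.

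We take all $P_k>0$ and write
$$\Omega=N+\sum_k Q_k>0,\qquad \Pi=\Omega+\sum_kP_k,\qquad C_{\rm sum}=\tfrac12\log(\Pi/\Omega).$$

### B. Preliminaries

*Theorem 1 ([1, Theorem 5]):* Let the triples $(X_k,S_k,\hat S_k)$ be mutually independent, with $X_k$ independent of $S_k$ and $\mathbb EX_k^2\le P_k$. A nonnegative rate tuple is achievable if, for every nonempty $\mathcal S$,
$$R_{\mathcal S}<I\big(X(\mathcal S),\hat S(\mathcal S);Y\,\big|\,X(\mathcal S^c),\hat S(\mathcal S^c)\big)-\sum_{k\in\mathcal S}I(\hat S_k;S_k|X_k). \tag{2}$$

As in [1], the theorem is applied to Gaussian channels through the usual discretization [7]. Let $\mathcal R_{\rm LSY}$ be the closure of the region obtained from (2) by time sharing with average power constraints.

Put $U_k=X_k^n+S_k^n$. The pair $(W_k,U_k^{i-1})$ determines $S_k^{i-1}$ and hence $X_{k,i}$. Therefore every code satisfies
$$\mathbb E|U_k|^2\le n(P_k+Q_k),\qquad h(U_k|W_k)=\tfrac n2\log(2\pi eQ_k). \tag{3}$$

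The next bound follows the converse arguments of [3].

*Proposition 1:* Every point of $\mathcal C$ satisfies $R_{\mathcal S}\le C\big(P_{\mathcal S}/(Q_{\mathcal S}+N)\big)$ for all nonempty $\mathcal S$.

*Proof:* Reveal $(W_k,S_k^n)$, $k\notin\mathcal S$, to the receiver. It is left with $Y'=\sum_{k\in\mathcal S}U_k+Z^n$. By (3), $h(Y')\le\frac n2\log 2\pi e(P_{\mathcal S}+Q_{\mathcal S}+N)$. Conditioning each $Y'_i$ on the messages and on the past states and noise gives $h(Y'|W_k,\,k\in\mathcal S)\ge\frac n2\log2\pi e(Q_{\mathcal S}+N)$. Fano's inequality completes the proof. ∎

## III. A NEW ACHIEVABLE RATE REGION

By (3), an encoder cannot reduce the entropy of its state. It can, however, move that entropy from some signal directions to others. If all encoders choose the same directions, their states become aligned.

*Theorem 2:* Let $m\ge2$ and $\alpha>0$ with $\alpha\ne1$, and let $\bar Q=\sum_kQ_k$. Suppose that $p_k,p_k'\ge0$ satisfy
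$$(m-1)(p_k+\alpha Q_k)+p_k'+\alpha^{1-m}Q_k\le m(P_k+Q_k) \tag{4}$$
for all $k$. Then $\mathcal C$ contains every nonnegative rate tuple such that, for all $\mathcal S$,
$$mR_{\mathcal S}\le(m-1)\,C\Big(\frac{p_{\mathcal S}}{\alpha\bar Q+N}\Big)+C\Big(\frac{p'_{\mathcal S}}{\alpha^{1-m}\bar Q+N}\Big). \tag{5}$$

*Proof:* Choose a unit vector $u\in\mathbb R^m$ with $\sum_{i\le j}u_i^2=(1-\alpha^{-j})/(1-\alpha^{-m})$ for all $j$, and let
$$K=\alpha\big(I-(1-\alpha^{-m})uu^{\mathsf T}\big).$$
The eigenvalues of $K$ are $\alpha^{1-m}$ along $u$ and $\alpha$ on $u^\perp$. Its $j$th leading principal minor is $\alpha^j\alpha^{-j}=1$. Hence $K=BB^{\mathsf T}$, where $B$ is lower triangular with unit diagonal.

In each frame of $m$ channel uses, user $k$ sends $\tilde X_k+(B-I)S_k$, where $\tilde X_k$ depends only on $W_k$. This input is strictly causal, and its second term has energy $Q_k(\operatorname{tr}K-m)$. The frames form a memoryless vector MAC with inputs $\tilde X_k$ and Gaussian noise of covariance $\bar QK+NI$. Gaussian codebooks with power $p_k'$ along $u$ and $p_k$ per dimension of $u^\perp$ achieve (5) and meet the power constraint by (4). ∎

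*Remark 1:* For $\alpha>1$, each encoder shapes its state as a Schalkwijk–Kailath encoder shapes the channel noise [8], [9]. The additional ingredient is that all encoders use the same $B$. Alignment of independent states is known to help when the states are available noncausally, where it is obtained with lattices [10]. □

To compare with Theorem 1, we need a bound that holds for all choices of its auxiliary variables.

*Proposition 2:* Every tuple obtained from (2) by time sharing satisfies, for some $r_1,\dots,r_M\ge0$ and all nonempty $\mathcal S$,
$$R_{\mathcal S}\le C(P_{\mathcal S}/\Omega)+\sum_{k=1}^M\frac{Q_k}{\Omega}r_k-\sum_{k\in\mathcal S}r_k. \tag{6}$$

*Proof:* Let $r_k=I(\hat S_k;S_k|X_k)$. The conditional entropy power inequality and the inequality between arithmetic and geometric means give
$$h(Y|X,\hat S)\ge\tfrac12\log2\pi e\Big(N+\sum_kQ_ke^{-2r_k}\Big)\ge\tfrac12\log(2\pi e\Omega)-\sum_k\frac{Q_k}\Omega r_k.$$
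Also, $h(Y|X(\mathcal S^c),\hat S(\mathcal S^c))\le\frac12\log2\pi e(P_{\mathcal S}+\Omega)$. Substituting in (2) gives (6). The right side of (6) is concave in the powers and linear in the $r_k$, so time sharing preserves the bound. ∎

For $M=2$, eliminating $r_1$ and $r_2$ shows that all of $\mathcal R_{\rm LSY}$ satisfies
$$R_1+R_2+\theta R_2\le C_{\rm sum}+\theta\,C(P_2/\Omega),\qquad 0\le\theta\le\frac{Q_2+N}{Q_1}. \tag{7}$$

*Example 1:* Let $M=2$, $P_1=P_2=P$, $Q_1=Q_2=Q$, $N>0$ and $g=1+P/Q$. We claim that $\mathcal C\ne\mathcal R_{\rm LSY}$ whenever
$$\log10\le\log g\le\frac{\Omega}{6N}. \tag{8}$$
In Theorem 2, take $\alpha=g^{-1/(m-1)}$, $p_k=Q(g-\alpha)$ and $p'_k=0$. With $f=1/m$, one corner of (5) has
$$2(R_1+2R_2)=(1-f)\log\frac{\Pi\,(Qg+Q\alpha+N)}{(2Q\alpha+N)^2},\qquad \alpha=g^{-f/(1-f)}.$$
At $f=0$, this expression meets (7) with equality for $\theta=1$. Its derivative in $f$ at zero is
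$$-\log\frac\Pi\Omega-\log\frac{P+\Omega}\Omega+\Big(\frac{4Q}\Omega-\frac{Q}{P+\Omega}\Big)\log g\ \ge\ \log\frac{2g}{g+1}-\frac{\log g}{g+1}-\frac{2N}\Omega\log g .$$
The first two terms on the right have a sum that increases in $g$ and exceeds $0.38$ at $g=10$. Under (8), the derivative is therefore positive, and (7) is violated for large $m$.

## IV. CAPACITY RESULTS

### A. No Receiver Noise

*Theorem 3:* Let $M=2$, $N=0$ and $Q_1,Q_2>0$. Then $\mathcal C$ is the set of nonnegative pairs satisfying
$$R_1\le C\Big(\frac{P_1}{Q_1}\Big),\qquad R_2\le C\Big(\frac{P_2}{Q_2}\Big),\qquad R_1+R_2\le C\Big(\frac{P_1+P_2}{Q_1+Q_2}\Big). \tag{9}$$
Moreover, $\mathcal R_{\rm LSY}\ne\mathcal C$.

*Proof:* Label the users so that $P_1/Q_1\le P_2/Q_2$. The bound on $R_2$ is then redundant, and (9) is the case $M=2$ of Theorem 6 below. The region contains a point with $R_1+R_2=C_{\rm sum}$ and $R_1=C(P_1/Q_1)>C(P_1/\Omega)$. This point violates (7) with the users interchanged. ∎

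### B. Receiver Noise

The following is our main result.

*Theorem 4:* Let $M=2$, $Q_1,Q_2,N>0$ and $\nu=\Omega/N$. Assume that one of the following holds:

(i) $\max(Q_1,Q_2)\le N/4$ and $\min(P_1,P_2)\ge30\,\Omega$;

(ii) $\min(P_1,P_2)\ge(3000\,\nu)^{2\nu}\,\Omega$.

Then $\mathcal C=\mathcal R_{\rm LSY}$, and this region is the set of nonnegative pairs satisfying
$$R_1+R_2\le C_{\rm sum}, \tag{10a}$$
$$R_2\le\frac12\log\frac{P_2+Q_2+N}{Q_2+N+P_2Q_1e^{2R_1}/\Pi}, \tag{10b}$$
$$R_1\le\frac12\log\frac{P_1+Q_1+N}{Q_1+N+P_1Q_2e^{2R_2}/\Pi}. \tag{10c}$$

*Proof:* See Appendix A. ∎

*Remark 2:* On the boundary (10b), user 1 describes its state and user 2 ignores its own. The converse for (10b) uses only the assumption on $P_2$, so that bound holds for every $P_1$. By Example 1, the threshold in (ii) cannot be replaced by one that is subexponential in $\nu$. □

The converse follows from an inequality that holds in every dimension.

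*Theorem 5:* Let $P,Q,D,N>0$, and put $b_0=D+Q+N$ and $\nu=b_0/N$. Assume either that $\max(D,Q)\le N/4$ and $P\ge30b_0$, or that $P\ge(3000\nu)^{2\nu}b_0$. Let $W$ take finitely many values. Let $U_1,U_2\in\mathbb R^n$ be square integrable, with $U_1$ independent of $(W,U_2)$ and
$$\mathbb E|U_2|^2\le n(P+Q),\qquad h(U_2|W)\ge\tfrac n2\log(2\pi eQ).$$
Then $Y=U_1+U_2+G_N$ satisfies
$$(1-\lambda)I(W;Y)-\lambda\big[h(Y|W)-h(U_1)\big]\le\frac n2\Big[(1-\lambda)\log\frac{P+b_0}{b_0}-\lambda\log\frac{b_0}D\Big], \tag{11}$$
where
$$\lambda=\frac{PD}{b_0(P+Q+N)}.$$

*Proof:* See Appendix B. ∎

*Remark 3:* No power constraint is placed on $U_1$. In the optimal scheme, $U_1$ behaves like a decodable codeword plus Gaussian noise of variance $D$. It is far from Gaussian, so a direct use of the entropy power inequality is not tight. Moreover, $U_2$ may align with $U_1$ given $W$, and Example 1 shows that this can be profitable.

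When $U_2$ is a function of $W$, the left side of (11) reduces to a functional studied for the Z-interference channel [11], for which Gaussian optimality fails in some parameter ranges [12]. Our proof uses the score identities of Stam, Blachman and Costa [13]–[15]. It is also guided by the role of Gaussian mixtures as near-extremizers of the logarithmic Sobolev inequality [16]. □

## V. GENERALIZATION TO $M$ USERS

*Theorem 6:* Let $N=0$ and $g>1$. Suppose that $P_k=(g-1)Q_k$ for $k<M$ and that $P_M\ge(g-1)Q_M$. Then $\mathcal C$ is the set of nonnegative tuples satisfying
$$\sum_{k<M}R_k\le\tfrac12\log g,\qquad\sum_{k\le M}R_k\le C_{\rm sum}. \tag{12}$$

*Proof:* The converse is Proposition 1. For achievability, apply Theorem 2 with $1<\alpha<g$ and $p_k=p_k'=P_k-(\alpha-1)Q_k>0$. As $m\to\infty$, the constraints (5) tend to
$$R_{\mathcal S}\le\tfrac12\log\alpha+C\big(p_{\mathcal S}/(\alpha\Omega)\big).$$
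Now let $\alpha\uparrow g$. The right side tends to $\frac12\log g$ if $M\notin\mathcal S$, and to $C_{\rm sum}$ if $M\in\mathcal S$. ∎

*Example 2:* Let $M\ge3$ and $N=0$. Take $Q_k=1$ and $P_k=g-1$ for $k<M$, and take $Q_M=0$ and $P_M=1$. By Theorem 6, user $M$ can achieve $R_M=C_{\rm sum}$.

In contrast, let $\bar r=\sum_{k<M}r_k/(M-1)$. Then (6) gives $R_M\le C(1/(M-1))+\bar r$ and $R_M\le C_{\rm sum}-(M-2)\bar r$. Hence, throughout $\mathcal R_{\rm LSY}$,
$$R_M\le\frac{C_{\rm sum}+1/2}{M-1}.$$
As $g\to\infty$, separate descriptions of the states lose a factor of $M-1$.

## VI. CONCLUSIONS

We have found the capacity region of the two-user Gaussian MAC with independent, strictly causal states in the noiseless case and in the noisy case at high power. The optimal schemes differ. Aligning the states is optimal without noise, whereas describing one state at a time is optimal with noise once the powers are large enough.

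The noisy channel below the thresholds of Theorem 4 remains open, as does the general channel with three or more users. Example 1 shows that a solution of the former must go beyond Theorem 1.

## APPENDIX A
## PROOF OF THEOREM 4

For $0<D\le Q_1$, put $b_0=D+Q_2+N$ and
$$R_1(D)=\frac12\log\frac{\Pi D}{Q_1(P_2+b_0)},\qquad R_2(D)=C(P_2/b_0).$$
These points satisfy (10b) with equality. The function $R_1(D)$ increases continuously from $-\infty$ to $R_1(Q_1)=C(P_1/(P_2+\Omega))$, and $R_1(Q_1)+R_2(Q_1)=C_{\rm sum}$.

**Achievability**:

In Theorem 1, take Gaussian inputs and a constant $\hat S_2$. Let $S_1=\hat S_1+E$, with independent Gaussian terms and $\operatorname{Var}E=D$. The bounds on $R_2$ and $R_1+R_2$ become $R_2(D)$ and $R_1(D)+R_2(D)$. The bound on $R_1$ is
$$\frac12\log\frac{(P_1+\Omega)D}{Q_1b_0}\ge R_1(D).$$
Thus every point of (10) with $R_1\le C(P_1/(P_2+\Omega))$ lies in $\mathcal R_{\rm LSY}$. By symmetry, so does every point with $R_2\le C(P_2/(P_1+\Omega))$. Any remaining point satisfies $R_k\le C(P_k/\Omega)$ for both $k$, by (10a). It is achieved by taking both $\hat S_k$ constant.

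**Converse**:

Proposition 1 gives (10a). The right side of (10b) has slope in $(-1,0)$ as a function of $R_1$. Hence (10a) implies (10b) when $R_1\ge R_1(Q_1)$.

Otherwise $R_1=R_1(D)$ for some $D\le Q_1$. The hypotheses of Theorem 5 hold with $P=P_2$ and $Q=Q_2$, because $b_0\le\Omega$. With $\lambda$ as in that theorem, Fano's inequality gives
$$\begin{aligned}n(\lambda R_1+R_2)-o(n)&\le\lambda I(W_1;Y^n)+I(W_2;Y^n|W_1)\\&=\lambda\big[h(Y^n)-h(U_1|W_1)\big]+(1-\lambda)I(W_2;Y^n|W_1)\\&\quad-\lambda\big[h(Y^n|W_1,W_2)-h(U_1|W_1)\big].\end{aligned}$$
By (3), the first bracket is at most $\frac n2\log(\Pi/Q_1)$. For the other two terms, apply (11) for each value of $W_1$, with $W=W_2$, and average. The result is
$$\lambda R_1+R_2\le\lambda R_1(D)+R_2(D).$$
Therefore $R_2\le R_2(D)$, which is (10b). The proof of (10c) is symmetric. ∎

## APPENDIX B
## PROOF OF THEOREM 5

We bound $I(W;Y)$ from above and $h(Y|W)$ from below along two different paths of distributions. Each path makes an error that is concentrated near one noise level $L$. Averaging over $L$ makes these errors smaller than the gains collected along the paths.

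In this appendix, entropies and mutual informations are divided by $n$. We write $\langle A,B\rangle=\mathbb E[A\cdot B]/n$ and $\|A\|^2=\langle A,A\rangle$. We may assume that $h(U_1)>-\infty$.

Put $c=P+b_0$ and $t=P/b_0$. The statement is invariant under a common scaling of all vectors, so we normalize to $P=c^2$. Then
$$c=\frac t{1+t},\qquad b_0=c(1-c),\qquad(1-\lambda)\frac c{b_0}=\lambda\Big(\frac1D-\frac1{b_0}\Big). \tag{13}$$
Let $\lambda_1=D/b_0$ and $\lambda_2=Q/b_0$. Note that $\lambda\le\lambda_1$.

**Scores**:

Suppose that $A$ is a square-integrable vector plus an independent $G_\sigma$, and let $p$ be its density. Define $\rho_A=-\nabla\log p(A)$ and $H_A=-\nabla^2\log p(A)$. We have
$$\rho_A=\mathbb E[G_\sigma|A]/\sigma,\qquad H_A=I/\sigma-\operatorname{Cov}(G_\sigma|A)/\sigma^2 .$$
Both are square integrable, $\|\rho_A\|^2\le1/\sigma$, and $H_A\preceq I/\sigma$. Integration by parts gives
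$$\mathbb E[\rho_A\cdot\Psi(A)]=\mathbb E\operatorname{div}\Psi(A) \tag{14}$$
for smooth $\Psi$ with $\Psi(A)\in L^2$ and $\operatorname{div}\Psi(A)\in L^1$. The square integrability above verifies these conditions in every use below. In particular, $\mathbb E\rho_A=0$ and $\langle\rho_A,A\rangle=1$. We write $\rho_{A|W}$ for the score of the conditional law given $W$.

For an output vector $Y$, put $\rho=\rho_Y$, $\tilde\rho=\rho_{Y|W}$ and $\zeta=\tilde\rho-\rho$. Let $F$ denote any of these three, and let $d(F)=\mathbb E[\operatorname{div}F]/n$, with the divergence taken in $Y$. By (14), $\langle\tilde\rho,\rho\rangle=d(\rho)=\|\rho\|^2$, and so
$$d(F)=\|F\|^2 . \tag{15}$$
If $Y=\gamma A+Y'$, where $A$ and $Y'$ are independent given $W$, then (14) also gives
$$\langle\rho_{A|W},F\rangle=\gamma\,d(F). \tag{16}$$
In particular, a Gaussian summand $G_s$ of $Y$ satisfies $\langle G_s,F\rangle=s\,d(F)$.

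*Lemma 1:* Let $y\mapsto Y_y$ be a curve in $L^2$ that is continuous on a closed interval and twice continuously differentiable in its interior. Suppose that each $Y_y$ has an independent Gaussian summand of variance at least $\sigma>0$. Then $h(Y_y)$ is continuous and is locally Lipschitz in the interior. Its derivative equals $\langle\dot Y_y,\rho_{Y_y}\rangle$ almost everywhere.

*Proof:* We use the regularity of Gaussian-smoothed densities, in the spirit of [17]. For two points $Y,Y'$ of the curve, nonnegativity of relative entropy and the Hessian bound give
$$h(Y')\le-\tfrac1n\mathbb E\log p_Y(Y')\le h(Y)+\langle Y'-Y,\rho_Y\rangle+\frac{\|Y'-Y\|^2}{2\sigma}.$$
Thus $h(Y_y)$ is continuous and locally semiconcave, with the stated supergradient. ∎

The lemma also applies to $h(Y_y|W)$, with $\tilde\rho$ in place of $\rho$. Along a curve, we realize $G_s$ as $\sqrt s$ times a fixed standard Gaussian vector.

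**Deficiency functions**:

For $\ell>D$ and $\ell>Q$, respectively, define
$$\delta_1(\ell)=\ell-\ell^2\|\rho_{U_1+G_{\ell-D}}\|^2,\qquad\delta_2(\ell)=\ell-\ell^2\|\rho_{U_2+G_{\ell-Q}|W}\|^2 .$$
We say that these smoothed vectors are *at level* $\ell$. By de Bruijn's identity, twice the entropy of the vector at level $\ell$ has derivative $1/\ell-\delta_k(\ell)/\ell^2$. Here and below, entropies and scores of the second vector are conditional on $W$.

Along the heat flow, the Fisher information has derivative $-\mathbb E\operatorname{tr}H^2$ [15], [18]. It follows that
$$\delta_k'(\ell)=\tfrac1n\mathbb E\operatorname{tr}(\ell H-I)^2\ge0. \tag{17}$$

Fix $\mu_1>\lambda_1$ and $\mu_2>\lambda_2$ with $\mu_1+\mu_2=1$, to be chosen later. Put
$$\delta_k^0=\delta_k(\mu_kb_0),\qquad\eta_k=\delta_k-\delta_k^0,\qquad\Gamma_k(x,x')=\int_x^{x'}\frac{\eta_k(\ell)}{\ell^2}\,d\ell .$$
The function $\eta_k$ is nondecreasing. It is nonnegative above $\mu_kb_0$ and nonpositive below.

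The Cramér–Rao inequality gives $\delta_2\le P$, so $\Gamma_2(\mu_2b_0,\infty)$ is finite. The entropy of $U_2$ at level $\ell$ lies between $\frac12\log(2\pi eQ)$ and $\frac12\log2\pi e(\ell+P)$. Integrating de Bruijn's identity from $\ell\downarrow Q$ to $\ell\to\infty$ therefore gives $\delta_2^0/Q+\Gamma_2(\mu_2b_0,\infty)\ge0$. Equivalently,
$$-\delta_2^0/b_0\le\lambda_2\,\Gamma_2(\mu_2b_0,\infty). \tag{18}$$

**Transport to a Gaussian mixture**:

Let $A$ be $U_k$ at level $a$, with $\rho_A$ and $H_A$ taken conditionally on $W$. Let $G$ be an independent standard Gaussian vector. For $v\in[0,1]$ and $\sigma>0$, put $\omega=1-v$ and
$$A^\flat=A-\omega a\rho_A+\sqrt\sigma G,\qquad\Lambda=av\rho_A+\sqrt\sigma G,\qquad\Xi=\frac{(aH_A-I)G}{\sqrt\sigma}.$$
At $v=1$, the vector $A^\flat$ is $U_k$ at level $a+\sigma$. At $v=0$, it is a function of $(A,W)$ plus Gaussian noise of variance $\sigma$.

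*Lemma 2:* Let $Y=A^\flat+Y'$, where $Y'$ is independent of $(A,G)$ given $W$. Put $\ell=av^2+\sigma$. If $v$ and $\sigma$ depend smoothly on a parameter, then
$$\langle\Lambda+av\omega\Xi,F\rangle=\ell\,d(F),\qquad2\langle\dot A^\flat,F\rangle=\dot\ell\,d(F)-2a\dot v\omega\langle\Xi,F\rangle. \tag{19}$$
Moreover,
$$\|\Lambda\|^2=\ell-v^2\delta_k(a),\qquad\langle\Lambda,\Xi\rangle=-\frac{\delta_k(a)}a,\qquad\|\Xi\|^2=\frac{\delta_k'(a)}\sigma. \tag{20}$$

*Proof:* Let $\Delta=aH_A-I$. Integration by parts in $G$ gives
$$\langle\sqrt\sigma G,F\rangle=\sigma d(F),\qquad\langle\Xi,F\rangle=\tfrac1n\mathbb E\operatorname{tr}(\Delta\nabla F).$$
The Jacobian of $A^\flat$ with respect to $A$ is $vI-\omega\Delta$. Hence (14) gives
$$\langle\rho_A,F\rangle=v\,d(F)-\omega\langle\Xi,F\rangle .$$
Since $\dot A^\flat=a\dot v\rho_A+\dot\sigma G/(2\sqrt\sigma)$, these identities prove (19). Finally, (20) follows from $\mathbb E\operatorname{tr}\Delta/n=-\delta_k(a)/a$ and (17). ∎

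We will also use $\psi=1-\omega^2=v^2+2v\omega$, which satisfies $\dot\psi=2\omega\dot v$.

**Upper bound on $I(W;Y)$**:

*Lemma 3:* Let $0<\hat\mu_1\le\mu_1$ and $\hat\mu_2=1-\hat\mu_1$. Suppose that $\hat\mu_1L\ge\mu_1b_0$ and $\mu_1L<\hat\mu_1/4$. Then, for some $L_*\in[L,4L]$,
$$\begin{aligned}2I(W;Y)\le{}&\log\frac c{b_0}-\frac{c\,\delta_1^0+\delta_2^0}{b_0}-\mu_1\Gamma_1(\mu_1b_0,\mu_1L)-\hat\mu_1\Gamma_1\Big(\hat\mu_1L,\frac{\hat\mu_1}4\Big)\\&-\mu_2\Gamma_2(\mu_2b_0,\mu_2L_*)-\hat\mu_2\Gamma_2(\hat\mu_2L_*,\infty)+\frac{14\mu_1^2L^2}{\hat\mu_1}\,\delta_1'(\mu_1L).\end{aligned} \tag{21}$$

*Proof:* For $0<y\le c$, put
$$\gamma=y/c,\qquad b=y(1-y),\qquad s=b/\gamma^2=c^2(1-y)/y .$$
The assumptions give $b_0\le L<1/4$, so there is $y_L\in(1/2,c]$ at which $b=L$. Let $(m_1,m_2)$ equal $(\mu_1,\mu_2)$ for $y\ge y_L$ and $(\hat\mu_1,\hat\mu_2)$ for $y<y_L$.

Let $X$ be $U_2$ at level $m_2s$, and set $Y_y=\gamma X+V$. The vector $V$ is independent of $(W,X)$ and is chosen in two stages.

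*Stage 1: $1/2\le y\le c$.* Let $V$ be $U_1$ at level $m_1b$. The law of $(W,Y_y)$ does not depend on $(m_1,m_2)$, and at $y=c$ it is the law of $(W,Y)$. Since $\gamma^2\dot s=-1$, equation (16) gives
$$2\langle\dot Y_y,F\rangle=\tfrac2c\langle X,F\rangle+(1-2m_2-2ym_1)\,d(F). \tag{22}$$
Define
$$\Theta=\frac{m_2}\gamma\rho_{X|W}-\frac Xc+ym_1\rho_V .$$
By Lemma 1, (15), (16) and (22),
$$2\frac d{dy}I(W;Y_y)=-2\langle\dot Y_y,\zeta\rangle=2\langle\Theta,\zeta\rangle-\|\zeta\|^2\le\|\Theta\|^2 .$$
We have $\|X\|^2\le c^2+m_2s$ and $\langle\rho_{X|W},X\rangle=1$. The definitions of $\delta_1$ and $\delta_2$ then give
$$\Big\|\frac{m_2}\gamma\rho_{X|W}-\frac Xc\Big\|^2\le1+\frac{m_2y}{1-y}-\frac{\delta_2(m_2s)}{c^2(1-y)^2},\qquad\|ym_1\rho_V\|^2=\frac{m_1y}{1-y}-\frac{\delta_1(m_1b)}{(1-y)^2}.$$
These two vectors are orthogonal, so
$$2\frac d{dy}I(W;Y_y)\le\frac1{1-y}-\frac{\delta_1(m_1b)}{(1-y)^2}-\frac{\delta_2(m_2s)}{c^2(1-y)^2}. \tag{23}$$

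*Stage 2: $0<y\le1/2$.* Let $V=A^\flat$, where $A$ is $U_1$ at level $a=\mu_1L$, and take $v=4y^2$ and $\sigma=\hat\mu_1b-av^2$. The two stages give the same law at $y=1/2$. Since $a<\hat\mu_1/4$,
$$\sigma>\hat\mu_1y(1-y-4y^3)\ge\hat\mu_1y(1-2y).$$
In $\Theta$, replace $ym_1\rho_V$ by $\Lambda/(1-y)$. By (19), the preceding calculation becomes
$$2\frac d{dy}I(W;Y_y)=2\langle\Theta+\beta\Xi,\zeta\rangle-\|\zeta\|^2\le\|\Theta+\beta\Xi\|^2,\qquad\beta=a\omega\Big(\dot v+\frac v{1-y}\Big).$$
Expanding with (20) gives
$$2\frac d{dy}I(W;Y_y)\le\frac1{1-y}-\delta_1(a)\frac d{dy}\frac\psi{1-y}-\frac{\delta_2(\hat\mu_2s)}{c^2(1-y)^2}+\frac{\beta^2}\sigma\delta_1'(a). \tag{24}$$
The function $\psi/(1-y)$ runs from $0$ to $2$ over this stage. Also $\beta\le12ay\omega$, so
$$\int_0^{1/2}\frac{\beta^2}\sigma\,dy\le\frac{144a^2}{\hat\mu_1}\int_0^{1/2}y(1-4y^2)(1+2y)\,dy=\frac{13.8\,a^2}{\hat\mu_1}.$$

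As $y\downarrow0$, we have $s\to\infty$, and hence $I(W;Y_y)\le I(U_2;X)\to0$. We now integrate (23) and (24) over $(0,c]$. The terms $1/(1-y)$ give $\log(c/b_0)$.

For the $\delta_2$ terms, use $dy/(c^2(1-y)^2)=|ds|/s^2$. The variable $s$ ranges over $[b_0,\infty)$, and at $y_L$ it equals $L_*=Lc^2/y_L^2\in[L,4L]$. This gives the three terms of (21) that involve $\delta_2^0$ and $\Gamma_2$.

For the $\delta_1$ terms, the total weight of $\delta_1^0$ is
$$2+\int_{1/2}^c\frac{dy}{(1-y)^2}=\frac c{b_0}.$$
All remaining values of $\eta_1$ are nonnegative. Discard $-2\eta_1(a)$, and use $dy/(1-y)^2\ge|db|/b^2$ on $[1/2,c]$, which follows from $y^2\ge2y-1$. This gives the $\Gamma_1$ terms. ∎

**Lower bound on $h(Y|W)$**:

*Lemma 4:* For every $L\ge b_0$,
$$\begin{aligned}2h(Y|W)-2h(U_1)\ge{}&\log\frac{b_0}D-\delta_1^0\Big(\frac1D-\frac1{b_0}\Big)+\frac{\delta_2^0}{b_0}-\Gamma_1(\mu_1b_0,2L)\\&+\sum_{k=1}^2\mu_k\Gamma_k(\mu_kb_0,\mu_kL)-2\mu_2^2\,\delta_2'(\mu_2L).\end{aligned} \tag{25}$$

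*Proof:* For $b_0\le b\le L$, let $Y_b=V+X$, where $V$ is $U_1$ at level $\mu_1b$ and $X$ is $U_2$ at level $\mu_2b$. By (16), $\langle\mu_1\rho_V+\mu_2\rho_{X|W},\tilde\rho\rangle=\|\tilde\rho\|^2$. This yields Stam's bound in the form
$$2\frac d{db}h(Y_b|W)=\|\tilde\rho\|^2\le\frac1b-\frac{\delta_1(\mu_1b)+\delta_2(\mu_2b)}{b^2}. \tag{26}$$

For $L\le b\le2L$, keep $V$ at level $\mu_1L$ and let $Y_b=V+A^\flat$. Here $A$ is $U_2$ at level $a=\mu_2L$, and we take $v=2-b/L$ and $\sigma=b-\mu_1L-av^2$. Note that $\sigma\ge L\omega$. Put
$$\Theta=\frac{\mu_1L\rho_V+\Lambda}b,\qquad\beta=a\omega\Big(\frac vb-\dot v\Big)\le2\mu_2\omega .$$
By (16), (19) and (20),
$$\begin{aligned}2\frac d{db}h(Y_b|W)&=2\langle\Theta+\beta\Xi,\tilde\rho\rangle-\|\tilde\rho\|^2\le\|\Theta+\beta\Xi\|^2\\&=\frac1b-\frac{\delta_1(\mu_1L)}{b^2}+\delta_2(a)\frac d{db}\frac\psi b+\frac{\beta^2}\sigma\delta_2'(a).\end{aligned} \tag{27}$$
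The function $\psi/b$ runs from $1/L$ to $0$, and $\int_L^{2L}\beta^2\sigma^{-1}\,db\le2\mu_2^2$.

At $b=2L$ we have $v=0$. Conditioning on $A$ therefore gives $h(Y_{2L}|W)\ge h(U_1+G_{2L-D})$. Adding noise cannot decrease entropy, and $\eta_1\le0$ below $\mu_1b_0$. Hence de Bruijn's identity gives
$$2h(U_1+G_{2L-D})-2h(U_1)\ge\log\frac{2L}D-\delta_1^0\Big(\frac1D-\frac1{2L}\Big)-\Gamma_1(\mu_1b_0,2L).$$
Subtract the integrals of (26) and (27), and discard the nonnegative terms $\eta_1(\mu_1L)/(2L)$ and $\eta_2(\mu_2L)/L$. The result is (25). ∎

**Combining the bounds**:

Let $E$ be twice the left side of (11) minus twice its right side, per dimension. We must show that $E\le0$.

Multiply (21) by $1-\lambda$, and subtract $\lambda$ times (25). The terms in $\delta_1^0$ cancel by (13). The terms in $\delta_2^0$ sum to $-\delta_2^0/b_0$, which we bound by (18). Thus
$$\begin{aligned}E\le{}&\lambda\Gamma_1(\mu_1b_0,2L)-\mu_1\Gamma_1(\mu_1b_0,\mu_1L)-(1-\lambda)\hat\mu_1\Gamma_1(\hat\mu_1L,\hat\mu_1/4)\\&+\lambda_2\Gamma_2(\mu_2b_0,\infty)-\mu_2\Gamma_2(\mu_2b_0,\mu_2L)\\&-(1-\lambda)\big[\mu_2\Gamma_2(\mu_2L,\mu_2L_*)+\hat\mu_2\Gamma_2(\hat\mu_2L_*,\infty)\big]\\&+\frac{14\mu_1^2L^2}{\hat\mu_1}\,\delta_1'(\mu_1L)+2\lambda\mu_2^2\,\delta_2'(\mu_2L).\end{aligned} \tag{28}$$
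Write $\bar\Gamma_1=\Gamma_1(\mu_1b_0,\hat\mu_1/4)$ and $\bar\Gamma_2=\Gamma_2(\mu_2b_0,\infty)$.

*Case 1: $\max(D,Q)\le N/4$ and $t\ge30$.* Here $\lambda,\lambda_1,\lambda_2\le1/5$ and $b_0=t/(1+t)^2<1/32$. Take $\mu_k=\hat\mu_k=1/2$. For $L\in[b_0,2b_0]$, inequality (28) gives
$$E\le-\tfrac15(\bar\Gamma_1+\bar\Gamma_2)+28b_0^2\,\delta_1'(L/2)+\tfrac1{10}\delta_2'(L/2).$$
Average uniformly over $L$. The mean of $\delta_k'(L/2)$ is $2\eta_k(b_0)/b_0$. Monotonicity of $\eta_k$ gives
$$\frac{\eta_2(b_0)}{b_0}\le\bar\Gamma_2,\qquad\frac{\eta_1(b_0)}{b_0}\le\frac{\bar\Gamma_1}{1-8b_0}\le\frac43\bar\Gamma_1 .$$
Since $28\cdot32^{-2}\cdot\frac83<\frac15$, we obtain $E\le0$.

*Case 2: $t\ge(3000\nu)^{2\nu}$.* Put $\varepsilon=1/(2\nu)$, so that $\lambda_1+\lambda_2+2\varepsilon=1$. Take
$$\mu_k=\lambda_k+\varepsilon,\qquad\hat\mu_1=\frac\varepsilon{1-\lambda_1}.$$
Then $\varepsilon\le\hat\mu_1\le\mu_1$, and
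$$(1-\lambda)\hat\mu_1\ge\varepsilon,\qquad(1-\lambda)\hat\mu_2\ge\lambda_2+\varepsilon .$$
Every $L\in[b_0/\varepsilon,\ \varepsilon/8]$ satisfies the assumptions of Lemma 3, and also $2L\le\hat\mu_1/4$.

Let $\mathfrak m$ be the sum of the two measures $\eta_k(\ell)\ell^{-2}d\ell$, each restricted to the range that defines $\bar\Gamma_k$. Its total mass is $\bar\Gamma=\bar\Gamma_1+\bar\Gamma_2$. In (28), the net coefficient of each of these measures is at most $-\varepsilon$ outside $[\varepsilon L,4L]$, and at most $1-\varepsilon$ inside. Therefore
$$E\le-\varepsilon\bar\Gamma+\mathfrak m([\varepsilon L,4L])+\delta_1'(\mu_1L)+2\delta_2'(\mu_2L). \tag{29}$$

Average (29) with $\log L$ uniform on its range, whose length is $\kappa=\log(\varepsilon^2/(8b_0))$. By Fubini's theorem, the mean of the second term is at most $\bar\Gamma\log(4/\varepsilon)/\kappa$.

For the last two terms, put $x=\mu_k\varepsilon/8$. Integration by parts and the monotonicity of $\eta_k$ bound the mean of $\delta_k'(\mu_kL)$ by
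$$\frac1\kappa\Big[\frac{\eta_k(x)}x+\Gamma_k(\mu_kb_0,x)\Big]\le\frac2\kappa\,\Gamma_k(\mu_kb_0,2x)\le\frac{2\bar\Gamma_k}\kappa .$$
Consequently,
$$E\le\bar\Gamma\Big(-\varepsilon+\frac{\log(4/\varepsilon)+4}\kappa\Big).$$
Since $b_0<1/t$, the right side is nonpositive whenever
$$\log t\ge\log(32\nu^2)+2\nu\log(8e^4\nu).$$
For $\nu\ge1$ we have $\log(32\nu^2)\le2\nu\log6$. As $48e^4<3000$, the assumption on $t$ implies this condition. Hence $E\le0$, and the theorem is proved. ∎
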